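# The coalescent approximation for samples of size o(N), and the sharp threshold for the Ewens sampling formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the allelic partition of a sample of size $n$ from a stationary Wright–Fisher population of size $N$ is at total variation distance of exact order $n/N$ from the Ewens sampling formula. This solves a problem of Gan and Ross. The upper bound is a case of a general theorem: the entire genetic data of a sample is within $O(n/N)$ of its coalescent approximation, for arbitrary mutation mechanisms, with recombination and weak selection. The theorem extends to Cannings models with arbitrary population-size histories.

## 1. Introduction

### Previous work

Coalescent theory is derived by fixing the sample size $n$ and letting the population size $N$ tend to infinity. How large may $n$ be?

Consider the stationary infinite-alleles Wright–Fisher model with mutation probability $\theta/(2N)$. Let $d_N(n)$ be the total variation distance between the allelic partition of an $n$-sample and the Ewens sampling formula with parameter $\theta$.

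* Gan and Ross [5] proved $d_N(n)=O(n^3N^{-1/2}\log^{3/2}N)$, which is small for $n\ll N^{1/6}(\log N)^{-1/2}$. They asked for the sharp threshold, and left the extension to Cannings models open. Related bounds for finitely many types and smooth test functions are in [2, 4].
* Möhle [11] characterised the Cannings models whose genealogies converge to Kingman's coalescent for fixed $n$.
* Melfi and Viswanath [9] showed that for $n\le N^{1/3-\varepsilon}$ the Wright–Fisher genealogy has, with high probability, at most one binary merger per generation. Triple mergers appear at $n\approx N^{1/2}$, so beyond this scale the genealogy itself differs from Kingman's.
* Numerical work and calculations of the expected frequency spectrum [1, 8, 10, 12] show an excess of singletons when $n$ is comparable to $N$. This suggests the threshold $n\asymp N$, but gives no upper bound for the law of the sample.

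### Results

**Theorem 1.** For each $\theta>0$ there are $c,C\in(0,\infty)$ such that, for all $N>\max(3,\theta/2)$ and $2\le n\le N$,
$$c\,\frac nN\le d_N(n)\le C\,\frac nN .$$
This holds for sampling without replacement, and also for sampling with replacement as in [5]. In particular, $d_N(n)\to0$ if and only if $n/N\to0$.

For the general theorem, fix $\theta>0$, an integer $r\ge1$ and a standard Borel type space.

**The discrete model.** Generations $t=0,1,\dots$ run backwards in time and have sizes $N_t\ge4$. Each individual has $r$ parental *slots*. The slots of generation $t$ are assigned parents in generation $t+1$ by a random map whose law is invariant under permutations of the $rN_t$ slots. These maps are independent.

Each individual of generation $t$ is independently *marked* with probability $u_t$. An unmarked individual copies the type of its first parent. A marked individual whose parents have types $x_1,\dots,x_r$ draws its type from a Markov kernel $\kappa_t(x_1,\dots,x_r;\cdot)$.

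Write $i\sim j$ if slots $i,j$ of generation $t$ have the same parent, and put
$$c_t=\mathbb P(1\sim2),\qquad d_t=\mathbb P(1\sim2\sim3),\qquad e_t=\mathbb P(1\sim2,\ 3\sim4).$$
Assume $c_t>0$, $\sum_tc_t=\infty$ and $u_t\le\theta c_t/2$. Set
$$\varphi=\sup_t\Big(c_t+\frac{d_t+e_t}{c_t}\Big).$$

Trace $n$ distinct individuals of generation $0$ backwards, following the first slot of each unmarked ancestor and all slots of each marked one. Let $X_t$ be the number of ancestors in generation $t$. We assume that $X_t$ almost surely reaches $1$. This is automatic if $r=1$, or if the $N_t$ are bounded and $u_t\le1/2$. At the first such time, give the single ancestor a type with an arbitrary law $\pi$ and propagate types forwards. Let $P_n$ be the law of the $n$ sampled types.

**The coalescent model.** Put $s_t=\sum_{l<t}c_l$. In continuous backward time, each pair of lineages merges at rate $1$. During $[s_t,s_{t+1})$, each lineage is marked at rate $a=u_t/c_t\le\theta/2$. It is then replaced by $r$ ordered parental lineages, with kernel $\kappa_t$. When one lineage first remains, give it a type with law $\pi$ and propagate types forwards. Let $Q_n$ be the law of the sample.

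For $r=1$ these are the Cannings model and Kingman's coalescent [6], with any mutation mechanism, including infinite sites and stepwise mutation. Taking $r\ge2$ includes the ancestral recombination graph [3], the ancestral selection graph [7], and their combinations with mutation.

**Theorem 2.** There is $C=C(\theta,r)$ such that, for every model above and every $n\le N_0$,
$$d_{\rm TV}(P_n,Q_n)\le C\,n\,\varphi .$$

For Wright–Fisher reproduction, $\varphi\le3/\min_tN_t$. Thus every statistic of the sampled sequences has its coalescent distribution up to an error $O(n/\min_tN_t)$. By Theorem 1 this order cannot be improved.

For a classical Cannings model of constant size $N$ with family sizes $\nu_i$, Cauchy–Schwarz gives
$$\Big(\sum\nu_i(\nu_i-1)\Big)^2\le N\sum\nu_i(\nu_i-1)^2.$$
Taking expectations gives $c^2+e\le C(d+c/N)$, so the bound becomes
$$d_{\rm TV}(P_n,Q_n)\le C\,n\,(d/c+1/N).$$
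Möhle's criterion [11] is precisely $d/c\to0$. Theorem 2 therefore gives a large-sample bound throughout Kingman's domain of attraction.

With selection, the stationary law of the ancestor's type may differ between the two models. The next result handles this.

**Corollary 3.** Suppose the model is time-homogeneous, $N\ge r$, $u>0$, and $\kappa\ge\eta\nu$ for some $\eta>0$ and probability measure $\nu$. Then the stationary sampling laws of the discrete model and of the coalescent (Fleming–Viot) model are within $C(n+1/\eta)\varphi$.

### Method and notation

Since the genealogies cannot be matched when $n\gg\sqrt N$, we compare the data directly. We replace one generation at a time by a stretch of the coalescent, as in the Lindeberg–Trotter method and the generator comparison of [5]. Two smoothness estimates for coalescent sampling laws (Sections 2 and 3) show that a Wright–Fisher generation with $k$ ancestors costs only $O(k^2/N^2)$, although it may contain many multiple mergers.

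Samples are exchangeable, so we treat them as multisets. We write $\|\cdot\|$ for the total variation norm, and $O(\cdot)$ applied to signed measures refers to this norm. Constants depend only on $\theta$ and $r$. The falling factorial is $(x)_j$, and $\Delta f(x)=f(x+1)-f(x)$.

## 2. Smoothness in the sample size

Let $D$ be the Markov operator that duplicates a uniformly chosen member of a sample. Let $R$ choose a uniform ordered $r$-tuple of distinct members and replace them by one individual drawn from the current kernel $\kappa_t$. For a sequence $\mu_k$ of signed measures on $k$-samples, put
$$\nabla\mu_k=D\mu_{k-1}-\mu_k,\qquad U\mu_k=k(R\mu_{k+r-1}-\mu_k).$$

Let $Q_k(s)$ be the sampling law of the coalescent model started with $k$ lineages at time $s$. A dot denotes $-\partial_s$. Then $Q_1=\pi$, and conditioning on the first event gives
$$\dot Q_k=\tbinom k2\nabla Q_k+a\,UQ_k\qquad(k\ge2).\tag{1}$$

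**Lemma 4.** Uniformly in $s$,
$$\|\nabla Q_k\|\le C/k\quad(k\ge2),\qquad\|\nabla^2Q_k\|\le C/k^2\quad(k\ge3).$$
Inside each interval $(s_t,s_{t+1})$, we also have $\|\ddot Q_k\|\le Ck^2$.

*Proof.* **Commutators.** A *local move* chooses a fixed number of distinct members uniformly and replaces them by a fixed number of individuals, using a kernel that does not depend on the sample size. A local move $L$ satisfies $LD-DL=O(1/k)$ on samples of size $k$. Indeed, with probability $1-O(1/k)$, either order applies the two moves to disjoint, uniformly chosen original members.

Let $\Gamma=\nabla U-U\nabla$. Directly,
$$\Gamma\mu_k=D\mu_{k-1}+\big((k-1)DR-kRD\big)\mu_{k+r-2}.$$
Define three local moves:

* $L_0$ applies $R$ and $D$ to disjoint members.
* $L_1$ applies $R$ and duplicates the new individual.
* $L_2$ applies $R$ but also retains one of the $r$ parents, chosen uniformly.

For large $k$ we have $(k-1)DR=(k-2)L_0+L_1$. In $RD$, the move $R$ uses exactly one of the two twins with probability $2r/k+O(k^{-2})$, and both with probability $O(k^{-2})$. Hence $kRD=(k-2r)L_0+2rL_2+O(1/k)$, and
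$$\Gamma=D+(2r-2)L_0+L_1-2rL_2+O(1/k).$$
It follows that, at level $k$,
$$\Gamma=O(1),\qquad\nabla\Gamma-\Gamma\nabla=O(1/k).\tag{2}$$
For bounded $k$ these bounds are trivial.

**A comparison principle.** Suppose that $H_k(s)$, $k\ge k_0$, are uniformly bounded and satisfy
$$\dot H_k=\beta_kDH_{k-1}-\tbinom k2H_k+aUH_k+\epsilon_k,$$
where $\beta_{k_0}=0$ and $0\le\beta_k\le\binom k2-1$. If $v_k>0$ is nonincreasing and $\|\epsilon_k\|\le\binom k2v_k-\beta_kv_{k-1}$, then $\|H_k\|\le v_k$.

To see this, consider the chain that jumps from $k$ to $k-1$ at rate $\beta_k$, jumps to $k+r-1$ at rate $ak$, and is killed at rate $\binom k2-\beta_k\ge1$. By variation of constants, $\psi(k,s)=\|H_k(s)\|-v_k$ is at most its expected value after one jump, with value $0$ on killing. The chain is nonexplosive, so it is killed after finitely many jumps. Since $\psi$ is bounded above, iteration gives $\psi\le0$.

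**Conclusion.** Put $H=\nabla Q$ and $F=\nabla^2Q$. Applying $\nabla$ to (1) gives
$$\dot H_k=\tbinom{k-1}2DH_{k-1}-\tbinom k2H_k+aUH_k+O(1).\tag{3}$$
The failure of (1) at level $1$ only adds a bounded term at $k=2$. The comparison principle with $v_k=A/k$ and $A$ large gives the first bound.

Next, $\nabla^2U=U\nabla^2+2\Gamma\nabla+(\nabla\Gamma-\Gamma\nabla)$. By (2) and the first bound, applying $\nabla^2$ to (1) gives
$$\dot F_k=\tbinom{k-2}2DF_{k-1}-\tbinom k2F_k+aUF_k+DH_{k-1}+O(1/k).$$
Here $DH_{k-1}=O(1/k)$ as well. For $v_k=A/(k(k-1))$ we have $\binom k2v_k-\binom{k-2}2v_{k-1}=A/(k-1)$, which proves the second bound.

Finally, the first two terms on the right of (3) sum to $\binom{k-1}2F_k-(k-1)H_k$. Hence $\dot H_k=O(1)$. Also $\dot Q_k=O(k)$ by (1). Therefore $\ddot Q_k=\binom k2\dot H_k+aU\dot Q_k=O(k^2)$. ∎

## 3. Smoothness in the type counts

Fix a starting time $s$. For positive integers $w_1,\dots,w_m$, let $Q[w_1,\dots,w_m]$ be the law obtained by drawing an ordered sample from $Q_m(s)$ and taking $w_i$ copies of its $i$th member. It is symmetric in the $w_i$.

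**Proposition 5.** Let $m\ge3$. Suppose that at least half the entries of $w=(w_3,\dots,w_m)$ equal $1$, and that $\sum_{i\ge3}w_i^2\le4m$. Then, for all $x,y\ge1$,
$$\big\|Q[x+2,y,w]-2Q[x+1,y+1,w]+Q[x,y+2,w]\big\|\le C/m.$$

We first prove an elementary estimate.

**Lemma 6.** Let $(w_i)_{i\in I}$ be finitely many positive integers, of which $\rho\ge4$ equal $1$. Let $p$ have density $6p(1-p)$ and, given $p$, let the $\chi_i$ be independent Bernoulli$(p)$ variables. Put $T=\sum w_i\chi_i$. If $|f|\le1$, then
$$|\mathbb E\Delta^2f(T)|\le C\rho^{-5/2}\sum w_i^2.$$

*Proof.* Put $q=1-p$, $W=\sum w_i$ and $T_i=T-w_i\chi_i$. By unimodality, the Binomial$(l,p)$ law differs from its unit shift by twice its largest atom, which is at most $C(lpq)^{-1/2}$. Splitting the unit weights into three groups therefore gives
$$|\mathbb E_p\Delta^jf(T'+z)|\le C(\rho pq)^{-j/2}\qquad(1\le j\le3)\tag{4}$$
for $T'\in\{T,T_i\}$ and every integer $z$. Now
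$$\frac d{dp}\mathbb E_p\Delta f(T)=\sum_i\sum_{z=0}^{w_i-1}\mathbb E_p\Delta^2f(T_i+z).$$
By (4) with $j=3$, each summand differs from $\mathbb E_p\Delta^2f(T)$ by at most $Cw_i(\rho pq)^{-3/2}$. Multiply by $6pq$ and integrate. On the left, integrate by parts and use (4) with $j=1$. Since $(pq)^{-1/2}$ is integrable,
$$W|\mathbb E\Delta^2f(T)|\le C\rho^{-1/2}+C\rho^{-3/2}\sum w_i^2.$$
Both $W$ and $\sum w_i^2$ are at least $\rho$, so the lemma follows. ∎

*Proof of Proposition 5.* Run the coalescent model from $m$ labelled leaves, measuring time $v$ from the start. For convenience, continue it after a single lineage remains.

Call a lineage *clean* if there is no mark in the graph below it, and *dirty* otherwise. All leaves below a clean lineage inherit its type. Let $\sigma$ be the first time that the lineage of leaf $1$ or leaf $2$ is marked, or merges with a dirty lineage, or these two lineages merge with each other. Let $B_1,B_2$ be the sets of leaves below them just before $\sigma$, and put $B=B_1\cup B_2$.

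**Step 1: the conditional law of $(B_1,B_2)$.** Below these two lineages lies a binary forest with two trees. Let $\mathcal F$ record $B$, $\sigma$, the merger times in this forest, and the rest of the graph with its types, including the types of the two roots.

Replace the forest by any other two-tree forest on $B$ that has the same merger times and separates $1$ from $2$. This changes neither $\sigma$ nor the probability density of the history, because all pairs merge at the same rate. Given $\mathcal F$, the forest is therefore uniform among these choices.

There are $j!(j-1)!/2^{j-1}$ ranked binary trees on $j$ labelled leaves. The mergers of the two trees can be interleaved in $\binom{|B|-2}{|B_1|-1}$ ways. So a given split has conditional probability proportional to
$$|B_1|!\,|B_2|!\ \propto\ \int_0^1p^{|B_1|}(1-p)^{|B_2|}\,dp.$$
Thus the indicators $\mathbf 1\{i\in B_1\}$, for $i\in I=B\setminus\{1,2\}$, have the law in Lemma 6.

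**Step 2: reduction to a negative moment.** Given $\mathcal F$ and $w_1+w_2$, the weighted sample is determined by $w_1+T$, where $T=\sum_{i\in I\cap B_1}w_i$. Against a test function bounded by $1$, the signed measure in the proposition therefore has conditional integral $\mathbb E[\Delta^2f(T)\mid\mathcal F]$, for some $\mathcal F$-measurable $f$ with $|f|\le1$.

Given $|I|=l$, the set $I$ is a uniform $l$-subset of $\{3,\dots,m\}$. Hence $\sum_{i\in I}w_i^2$ has conditional mean at most $Cl$. By Hoeffding's inequality for sampling without replacement, $I$ contains fewer than $l/4$ unit weights with probability at most $e^{-l/8}$. Using the trivial bound on that event and when $l<16$, and Lemma 6 otherwise, the norm in the proposition is at most $C\,\mathbb E|B|^{-3/2}$.

**Step 3: $\mathbb E|B|^{-3/2}\le C/m$.** Following only first parents at marks gives a Kingman coalescent $\mathcal K$. Let $K_v$ be its number of blocks and $b_v$ the size of the block containing $1$. Let $V_v$ be the number of dirty lineages in the full graph. Before $\sigma$, its hazard rate is $1+2a+2V_v$. Therefore
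$$\mathbb E|B|^{-3/2}\le\mathbb E\,b_1^{-3/2}+\int_0^1\mathbb E\big[(1+\theta+2V_v)\,b_v^{-3/2}\big]dv.\tag{5}$$
We use three estimates, for $v\le1$.

(a) Given the process $K$, the block sizes at time $v$, in random order, form a uniform composition of $m$ into $K_v$ parts [6]. If $K_v=l\ge2$, then
$$\mathbb P(b_v=j\mid K)=\frac{jl}m\binom{m-j-1}{l-2}\Big/\binom{m-1}{l-1}\le j\,(l/m)^2.$$
Splitting at $j=m/l$ gives $\mathbb E[b_v^{-3/2}\mid K]\le3(K_v/m)^{3/2}$. This also holds if $K_v=1$.

(b) The graph can be built by first running $\mathcal K$ and then adding the marks and all other mergers with independent clocks. After $h$ marks there are at most $K_v+(r-1)h$ lineages, of which at most $rh$ are dirty. Gronwall's inequality gives
$$\mathbb E[V_v\mid\mathcal K]\le C\int_0^vK_{v'}\,dv'.$$

(c) The function $z(v)=\mathbb E(K_v-1)^3$ satisfies $z'\le-\frac12\mathbb E(K_v-1)^4\le-\frac12z^{4/3}$. Hence $(\mathbb EK_v^3)^{1/3}\le Cm/(1+mv)$.

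By (a)–(c) and Cauchy–Schwarz, the right side of (5) is at most
$$Cm^{-3/2}+C\int_0^1\frac{1+\log(1+mv)}{(1+mv)^{3/2}}\,dv\le\frac Cm.\qquad∎$$

## 4. Replacing one generation

For positive integers $w=(w_1,\dots,w_m)$ with sum $k\ge2$, put
$$J=k-m,\qquad Y=\sum_i\binom{w_i}2,\qquad Z=\sum_i\binom{w_i}3.$$
Then $0\le Y-J\le Z$.

**Lemma 7.** For every such $w$,
$$\big\|Q[w]-Q_k-Y\nabla Q_k\big\|\le C\Big(\frac{Y(Y-1)}{k^2}+\frac Zk\Big).$$

*Proof.* If $Y\le1$, the left side is zero. If $Y\ge\max(2,k/8)$, it is at most $2+CY/k$, which suffices. So assume $2\le Y<k/8$.

Let $w^*$ consist of $J$ twos and $k-2J$ ones. We claim that every $w'$ with the same $k$ and $J$ satisfies
$$\|Q[w']-Q[w^*]\|\le CZ(w')/k.\tag{6}$$
This is trivial if $Z(w')>k$. Otherwise $\sum(w_i')^2\le k+2J+2Z(w')\le4m$, and at least $k-2J\ge3k/4$ entries equal $1$.

Take entries $(l,1)$ with $l\ge3$, and call the remaining entries $w''$. Put $h(j)=Q[j,l+1-j,w'']$. Since $h(j)=h(l+1-j)$,
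$$2\big(h(l)-h(l-1)\big)=\sum_{j=1}^{l-2}\Delta^2h(j).$$
By Proposition 5, replacing $(l,1)$ by $(l-1,2)$ changes the law by at most $C(l-2)/k$. This replacement reduces $Z$ by $\binom{l-1}2\ge l-2$, and it reduces the sum of squares. Repeating it proves (6).

The law $D^JQ_{k-J}$ is a mixture of laws $Q[w']$, where $w'$ results from $J$ steps of a Pólya urn started with one ball of each of $m$ colours. In this urn,
$$\mathbb E\binom{w_i'-1}j=\frac{(J)_j}{m(m+1)\cdots(m+j-1)}.$$
Thus $\mathbb EZ(w')\le C(J)_2/k$. Two applications of (6) give
$$\|Q[w]-D^JQ_{k-J}\|\le C\big(Z/k+(J)_2/k^2\big).$$
The sequence $j\mapsto D^jQ_{k-j}$ has second differences $D^j\nabla^2Q_{k-j}$. By Lemma 4,
$$\|D^JQ_{k-J}-Q_k-J\nabla Q_k\|\le C(J)_2/k^2.$$
Finally, $(Y-J)\|\nabla Q_k\|\le CZ/k$ and $J\le Y$. ∎

Now fix $t$ and drop it from $c_t,d_t,e_t,u_t$. Write $Q_k=Q_k(s_{t+1})$, and let $R$ and $U$ use the kernel $\kappa_t$. Let $\widetilde Q_k$ be the law of $k$ individuals of generation $t$ when their $m$ distinct ancestors in generation $t+1$ are given the joint law $Q_m$.

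**Proposition 8.** If $2\le k\le\min(N_t,1/\varphi)$, then $\|\widetilde Q_k-Q_k(s_t)\|\le Ck^2c\varphi$.

*Proof.* Let $w$ list the family sizes among $k$ given slots, and put $S_k=\mathbb E\,Q[w]$. Then
$$\mathbb EY=\tbinom k2c,\qquad\mathbb EZ=\tbinom k3d,\qquad\mathbb E\,Y(Y-1)=(k)_3d+\tfrac14(k)_4e.$$
Lemmas 7 and 4 give
$$S_k=Q_k+c\tbinom k2\nabla Q_k+O(k^2c\varphi)=Q_k+O(kc).\tag{7}$$
The same holds with $k+r-1$ in place of $k$.

If none of the $k$ individuals is marked, their law is $S_k$. If exactly one is marked, it is $RS_{k+r-1}$. These events have probabilities $1-ku+O(k^2u^2)$ and $ku+O(k^2u^2)$. Hence
$$\widetilde Q_k=Q_k+c\tbinom k2\nabla Q_k+u\,UQ_k+O(k^2c\varphi).$$
By (1), Taylor's theorem and Lemma 4, $Q_k(s_t)$ has the same expansion with error $O(k^2c^2)$. ∎

## 5. The upper bounds

*Proof of Theorem 2.* Put $k^*=1/((1+\theta)\varphi)$. We may assume $2\le n\le k^*$. Let $\zeta$ be the first $t$ such that $X_t=1$ or $X_t>k^*$.

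Let $\delta_t(k)$ be the norm of the difference between $Q_k(s_t)$ and the discrete sampling law started from $k$ individuals of generation $t$. Then $\delta_t(1)=0$ and $\delta_t\le2$. Markov operators contract the norm, so Proposition 8 gives, for $2\le k\le k^*$,
$$\delta_t(k)\le\mathbb E[\delta_{t+1}(X_{t+1})\mid X_t=k]+Ck^2c_t\varphi.\tag{8}$$

To sum these errors, define
$$\gamma_k=\prod_{l\ge k}\max(1,12r\theta/l),\qquad\Phi(k)=\sum_{l=2}^k\gamma_l.$$
The $\gamma_k$ are nonincreasing and lie in $[1,C]$.

Suppose $X_t=k\in[2,k^*]$. With probability at least $1-ku_t\ge1/2$, none of these ancestors is marked. Conditionally on that event, the expected decrease of $X$ is
$$\mathbb EJ\ge\tbinom k2c_t-\tbinom k3d_t\ge k^2c_t/6.$$
In all cases, each mark increases $X$ by at most $r-1$. The drift of $\Phi(X_t)$ is therefore at most
$$\gamma_{k+1}r\theta kc_t/2-\gamma_kk^2c_t/12\le-k^2c_t/24.$$
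It follows that $\mathbb E\sum_{t<\zeta}c_tX_t^2\le Cn$. Since $\sum c_t=\infty$, $\zeta$ is almost surely finite. Also $\mathbb E\Phi(X_\zeta)\le Cn$, so $\mathbb P(X_\zeta>k^*)\le Cn\varphi$. Iterating (8),
$$\delta_0(n)\le C\varphi\,\mathbb E\sum_{t<\zeta}c_tX_t^2+2\,\mathbb P(X_\zeta>k^*)\le Cn\varphi.\qquad∎$$

*Proof of the upper bound in Theorem 1.* Take $r=1$ and $\kappa=\pi$ diffuse. Then $\varphi=3/N$, and the partition induced by $Q_n$ has the Ewens distribution [6]. This settles sampling without replacement.

For sampling with replacement, we may assume $n\le N/3$. Condition on which draws coincide. Theorem 2 shows that the sampling law is within $Cn/N$ of $S_n$, and (7) shows that $S_n$ is within $Cn/N$ of $Q_n$. ∎

*Proof of Corollary 3.* Let $\bar P_k,\bar Q_k$ be the stationary sampling laws. Tracing back to the first single ancestor shows that $\bar P_k$ is $P_k$ with $\pi=\bar P_1$, and that $\bar Q_k$ is $Q_k$ with $\pi=\bar Q_1$. Hence
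$$\|\bar P_k-\bar Q_k\|\le Ck\varphi+\|\bar P_1-\bar Q_1\|.$$
Tracing one lineage back to its first mark gives $\bar Q_1=R\bar Q_r$ and $\bar P_1=R\bar P_r+O(c)$, the error arising when two of its slots share a parent. Since $\kappa\ge\eta\nu$,
$$\|\bar P_1-\bar Q_1\|\le(1-\eta)\|\bar P_r-\bar Q_r\|+Cc\le(1-\eta)\|\bar P_1-\bar Q_1\|+C\varphi.$$
So $\|\bar P_1-\bar Q_1\|\le C\varphi/\eta$. ∎

## 6. The lower bound in Theorem 1

We work in the infinite-alleles Wright–Fisher model with $u=\theta/(2N)$. Let $\xi$ be the number of *singletons*, the alleles that occur exactly once in the sample. A difference in $\mathbb E\xi$ does not by itself bound total variation from below, so we use the bounded statistic $(1-z)^\xi$ for a small fixed $z\in(0,1)$.

Under the Ewens distribution, $i$ specified members of a sample of size $k=m+i$ are all singletons with probability
$$q_i(m)=\prod_{l=0}^{i-1}\frac\theta{m+\theta+l},\qquad\text{and}\qquad\binom kiq_i(m)\le\frac{(1+\theta)^i}{i!}.\tag{9}$$
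Let $\tilde q_i(m)$ be the corresponding probability when the $k$ individuals choose Wright–Fisher parents, the distinct parents have an Ewens partition, and each child then mutates with probability $u$. Define $\hat q_i(m)$ in the same way, without the last mutation step.

**Lemma 9.** For $i\ge1$ and $y=k/N$ below a small constant depending on $\theta$,
$$|\tilde q_i/q_i-1|\le C^iy^2,\qquad|\hat q_i/q_i-1|\le C^iy.$$
As $k\to\infty$ and $y\to0$,
$$\tilde q_1/q_1-1\sim y^2/12,\qquad\hat q_1/q_1-1\sim-y/2.$$

*Proof.* Let $m'=m-\Lambda$ be the number of distinct parents of the non-mutants among the $m$ unspecified individuals. Sum over the number $b$ of mutants among the $i$ specified ones. This gives $\tilde q_i/q_i=\mathbb E[g\Psi]$, where $g=q_i(m')/q_i(m)$ and
$$\Psi=\sum_{b=0}^i\binom ib(1-u)^{i-b}\prod_{l=0}^{i-b-1}\Big(1-\frac{m'+l}N\Big)\prod_{l=i-b}^{i-1}\frac{m'+\theta+l}{2N}.$$
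Only $b=0,1$ contribute at first order, and
$$\Psi=1-\frac{im'}{2N}+O(C^iy^2).\tag{10}$$
If $m=0$, then $g=1$ and the first bound follows. Assume $m\ge1$, and put $\mu=m(m+\theta-1)/(2N)$.

Reveal the unspecified individuals in order. The $l$th contributes to $\Lambda$ with conditional probability at most $u+(l-1)/N$. Hence $\mathbb E(\Lambda)_j\le\mu^j$. Expanding $\mathbb Em'=N\big(1-(1-\frac{1-u}N)^m\big)$ gives
$$\mathbb E\Lambda=\mu-\frac{m^3}{6N^2}+O\Big(\frac{m^2}{N^2}+\frac{m^4}{N^3}\Big).\tag{11}$$
The Chu–Vandermonde identity gives
$$g=\sum_{j=0}^m\binom{i+j-1}j\frac{(\Lambda)_j}{(m+\theta-1)_j}.\tag{12}$$
Since $(m+\theta-1)_j\ge(\min(1,\theta)\,m/\mathrm e)^j$, the $j$th term has mean at most $2^i(Cy)^j$. Thus
$$\mathbb Eg=1+\frac{im}{2N}+O(C^iy^2).$$
Writing $gm'=m+(g-1)m'-\Lambda$ also gives $\mathbb E[gm']/N=m/N+O(C^iy^2)$. With (10), this proves the bound on $\tilde q_i$.

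Now let $i=1$, $k\to\infty$ and $y\to0$. The variable $\Lambda$ is at least the number of parents chosen by exactly two of the $m$ individuals. So
$$\mu^2\ge\mathbb E(\Lambda)_2\ge\frac{(m)_4}4\,\frac{N-1}{N^3}\Big(1-\frac2N\Big)^{m-4},$$
and both bounds are asymptotic to $m^4/(4N^2)$. By (11) and (12),
$$\mathbb Eg=1+\frac m{2N}-\frac{y^2}6+\frac{y^2}4+o(y^2).$$
For $i=1$ we have exactly $\Psi=1-(1-2u)m'/(2N)$ and $gm'=m-\theta(g-1)$. Hence $\mathbb E[g\Psi]=1+y^2/12+o(y^2)$.

For $\hat q_i$, compute $\Lambda$ without mutations and replace $\Psi$ by $\prod_{l<i}(1-(m'+l)/N)=1+O(iy)$. The bound $\mathbb E(\Lambda)_j\le\mu^j$ still holds, so $\mathbb Eg=1+O(C^iy)$. For $i=1$ we get $\mathbb Eg=1+y/2+o(y)$ and $\mathbb E[gm']/N=y+o(y)$. This proves the remaining claims. ∎

**Reduction.** Two genes have the same allele with probability $1/(1+\theta)$ under the Ewens distribution. In the Wright–Fisher model, the one-step recursion shows that the reciprocal of this probability is
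$$1+N\big((1-u)^{-2}-1\big)\ge1+\theta+\frac{3\theta^2}{4N}$$
without replacement, and
$$1+(N-1)(2u-u^2)\le1+\theta-\frac\theta N$$
with replacement. Since $d_N(n)$ is nondecreasing in $n$, we always have $d_N(n)\ge c/N$.

Suppose the lower bound fails, so that $d_N(n)=o(n/N)$ along a sequence. Then $n\to\infty$ and $d_N(n)\to0$. By monotonicity, after passing to a subsequence and decreasing $n$ slowly if necessary, we may also assume that $\alpha=n/N\to0$. We show that this is impossible.

**Telescoping.** Trace the sample backwards, killing each lineage when it meets a mutation. In generation $t$, let $k_t$ be the number of live lineages, and $j_t$ the number of these that carry exactly one member of the sample. Let $M_t$ be the number of lineages killed so far that carried exactly one member.

If the live lineages were given an Ewens partition, the conditional mean of $(1-z)^\xi$ would be
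$$G_t=(1-z)^{M_t}\sum_{i=0}^{j_t}\binom{j_t}i(-z)^iq_i(k_t-i)\in[0,1].$$
All lineages are eventually killed, so $G_t\to(1-z)^\xi$. The conditional mean of $G_{t+1}$ given the history up to generation $t$ is the same expression with $\tilde q_i$ in place of $q_i$.

By (11), the expected decrease of $k_t$ from state $k\le n$ is $(1+O(\alpha))\,k(k+\theta-1)/(2N)$. The total decrease is at most $n$, and the total decrease from states $k\le K$ is at most $K$. Hence
$$\mathbb E\sum_t(k_t/N)^2\le(2+o(1))\alpha,\tag{13}$$
and, for each fixed $K$, the states $k_t\le K$ contribute $O(K/N)=o(\alpha)$ to this sum.

Sum the expected increments of $G_t$, using (9), Lemma 9 and (13). The terms with $i\ge2$ contribute $O(z^2\alpha)$, and we obtain
$$\mathbb E(1-z)^\xi-\mathbb EG_0=-\frac{z\theta}{12}\,\Xi+O(z^2\alpha)+o(\alpha),\tag{14}$$
where
$$\Xi=N^{-2}\,\mathbb E\sum_t(1-z)^{M_t}j_tk_t\le(2+o(1))\alpha.$$

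**Without replacement.** Here $G_0$ is the Ewens mean of $(1-z)^\xi$. Let $t\le\varepsilon/\alpha$. The probability of any mutation in the first $t$ generations of the ancestry is at most $tnu\le\theta\varepsilon/2$. The expected number of sampled individuals whose lineage has merged is at most $tn^2/N\le\varepsilon n$.

For a small $\varepsilon=\varepsilon(\theta)$, we therefore have $M_t=0$ and $k_t\ge j_t\ge n/2$ with probability at least $1/2$. So $\Xi\ge\varepsilon\alpha/8$, and (14) gives
$$d_N(n)\ge\big(z\theta\varepsilon/96-Cz^2-o(1)\big)\alpha.$$

**With replacement.** Now $\mathbb EG_0=\sum_i\binom ni(-z)^i\hat q_i(n-i)$. By (9) and Lemma 9, this exceeds the Ewens mean by $z\theta\alpha/2+O(z^2\alpha)+o(\alpha)$. Combining this with (14) and the upper bound on $\Xi$ gives
$$d_N(n)\ge\big(z\theta(\tfrac12-\tfrac16)-Cz^2-o(1)\big)\alpha.$$

In both cases, a sufficiently small fixed $z$ contradicts $d_N(n)=o(\alpha)$. This completes the proof of Theorem 1. ∎
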